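\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mo}{\mathfrak{mod}}
\newcommand{\brT}{\mathrm{br}T}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sC}{\mathscr{C}}

\title{Embeddings between asymptotically rigid mapping class groups: universality and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one asymptotically rigid mapping class group of a planar tree, of type $F_\infty$, contains all the others. We determine the abelian and the torsion subgroups of these groups, which include $\Q$ and $\Q/\Z$. We decide when one braided Higman--Thompson group embeds into another, and we show that none is co-Hopfian. Finally, for arbitrary trees, we prove that isomorphisms are induced by homeomorphisms. In particular, we answer the three questions asked by Genevois, Lonjou and Urech at the end of their article on Chambord groups.
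\end{abstract}

\tableofcontents

\section{Introduction}

Thompson's group $T$ can be seen as a mapping class group: it consists of the symmetries of a thickened trivalent tree that respect the tree structure near infinity. Puncturing the surface produces an extension of $T$ by the braid group $B_\infty$ on infinitely many strands. Such extensions go back to Greenberg and Sergiescu \cite{GS} and to Funar and Kapoudjian \cite{FK}, and Degenhardt's braided Houghton groups \cite{Deg} are close relatives. Genevois, Lonjou and Urech have developed a common framework for these examples \cite{GLU1,GLU2,GLU3}.

\medskip\noindent
Throughout, a \emph{planar tree} is an infinite, locally finite tree properly embedded in the plane. Given such a tree $A$, thicken it, remove its vertices, and cut the resulting surface $\mathscr S^\sharp(A)$ into once-punctured polygons along arcs dual to the edges. The \emph{asymptotically rigid mapping class group} $\mo(A)$ consists of the orientation-preserving mapping classes that send all but finitely many polygons to polygons. If one vertex of $A$ has degree $m\geq1$ and all the others have degree $n+1\geq3$, one obtains the \emph{braided Higman--Thompson group} $\brT_{n,m}$.

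\medskip\noindent
We are interested in which groups embed into these groups, and in how they embed into one another. The results of \cite{GLU2} are mostly obstructions: polycyclic subgroups are virtually abelian and undistorted, and finitely generated torsion subgroups are finite. Our first theorem goes in the other direction. It reduces the study of subgroups, for all trees at once, to a single finitely presented group.

\begin{thm}\label{thm:Universal}
There is a planar tree $U$ such that $\mo(U)$ is of type $F_\infty$ and contains a copy of $\mo(A)$ for every planar tree $A$.
\end{thm}

\noindent
It is asked in \cite[Questions~7.2 and~7.4]{GLU2} whether abelian subgroups are direct sums of cyclic groups, whether $\Q$ can occur, and whether torsion subgroups can be infinite. We give the complete list in both cases. Below, $\Z^\infty$ denotes the free abelian group of countable rank.

\begin{thm}\label{thm:Abelian}
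An abelian group embeds into $\mo(A)$ for some planar tree $A$ if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[(i)] $\Z^r\oplus\Z/k\Z$, where $0\leq r\leq\infty$ and $k\geq1$;
\item[(ii)] a subgroup of $\Q/\Z$;
\item[(iii)] $R\oplus\Z^r\oplus\Z/k\Z$, where $R\leq\Q$, $0\leq r<\infty$ and $k\geq1$.
\end{itemize}
The torsion groups that embed are exactly the subgroups of $\Q/\Z$. If $m\neq n-1$, every abelian subgroup of $\brT_{n,m}$ is of type (i). The group $\brT_{n,n-1}$ contains $\Q/\Z$, and its abelian subgroups are of type (i) or (ii).
\end{thm}

\noindent
The remaining question \cite[Question~7.5]{GLU2} is whether $\brT_{n,m}$ is co-Hopfian. It is not, and we solve the whole embedding problem for this family.

\begin{thm}\label{thm:Embedding}
Let $n,r\geq2$ and $m,s\geq1$. The group $\brT_{n,m}$ embeds into $\brT_{r,s}$ if and only if there are positive integers $c,\lambda$ such that
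\begin{equation}\label{eq:Criterion}
\lambda(n-1)=c(r-1),\qquad \lambda(m-n+1)=s-r+1,\qquad c\equiv0\text{ or }1\pmod m .
\end{equation}
Moreover, every $\brT_{n,m}$ is isomorphic to a proper subgroup of itself.
\end{thm}

\noindent
For instance, the Ptolemy--Thompson group $\brT_{2,3}$ embeds into $\brT_{2,s}$ exactly when $s\geq3$ and $s\equiv1$ or $3\pmod 6$. The closest earlier result is \cite{GLU3}, where most of these groups are distinguished up to isomorphism by their torsion, their abelianisations and their Higman--Thompson quotients. Isomorphisms, unlike embeddings, turn out to be rigid for all trees.

\begin{thm}\label{thm:Iso}
Let $A_1,A_2$ be planar trees. Every isomorphism $\mo(A_1)\to\mo(A_2)$ is the conjugation by a homeomorphism between the interiors of $\mathscr S^\sharp(A_1)$ and $\mathscr S^\sharp(A_2)$.
\end{thm}

\noindent
This is a geometric answer to the general isomorphism question raised in \cite{GLU3}. It is modelled on the theorems of Ivanov \cite{Iva} and of Bavard, Dowdall and Rafi \cite{BDR}.

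\paragraph{Substitutions and cablings.} We allow the pieces of a Chambord group to carry any number of punctures. In this larger class, a substitution of words for letters induces an embedding as soon as the numbers of punctures match (Proposition~\ref{prop:Substitution}). Punctures that would otherwise be missing are carried along in collars of the frontier. This is how Thompson's group $T$ itself embeds into $\brT_{n,n-1}$. The copies of $\Q/\Z$ and $\Q$ then come from the known ones in $T$ \cite{BKM} and in its lift to the line \cite{BHM}. A second construction replaces each puncture with $c$ punctures, as in the cabling maps between braid groups \cite{CKM}. To do this equivariantly we need a framing of the punctures, and there is one up to rotations of order $m$.

\paragraph{Sketch of proof.} The obstructions all come from roots of Dehn twists. Set $d=n-1$ and $\kappa=m-n+1$. In $\brT_{n,m}$, the twist around $p$ punctures has a root of degree $dp+\kappa$, which rotates the outside of the curve. A rotation of the plane has a single centre. We use this to show that, when $\kappa\neq0$, an embedding into $\brT_{r,s}$ sends the braids of a large disc with $p$ punctures to braids of a single disc, and that this disc has $cp$ punctures for some constant $c$. Counting punctures modulo the order of the rotation then gives \eqref{eq:Criterion}. The same principle limits the divisibility of abelian subgroups.

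\paragraph{Organisation of the article.} Weighted Chambord groups are introduced in Section~\ref{sec:Weighted}, and the embeddings are constructed in Section~\ref{sec:Construct}. The proof of Theorem~\ref{thm:Universal} is completed in Section~\ref{sec:Finiteness}, and Theorem~\ref{thm:Abelian} is proved in Section~\ref{sec:Abelian}. Section~\ref{sec:Rigidity} contains the obstruction in Theorem~\ref{thm:Embedding} and the proof of Theorem~\ref{thm:Iso}. Section~\ref{sec:Last} lists what remains open.

\section{Weighted Chambord groups}\label{sec:Weighted}

\subsection{Tiled surfaces}

\begin{definition}
A \emph{weighted presentation} $\cP$ consists of:
\begin{itemize}
\item an alphabet $\mathcal A$;
\item for every $x\in\mathcal A$, one relation $x=y_1\cdots y_k$ with $k\geq1$, and an integer weight $w(x)\geq0$, where $w(x)\geq1$ if $k=1$;
\item a non-empty baseword $u$ and an integer base weight $w_0\geq0$.
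\end{itemize}
\end{definition}

\noindent
The \emph{tile} $P_x$ is an oriented closed disc with $w(x)$ punctures. Its boundary carries disjoint arcs: a top arc, and bottom arcs labelled $y_1,\dots,y_k$ from left to right. The \emph{centre} $P_0$ is a disc with $w_0$ punctures and with boundary arcs that spell $u$ cyclically. Starting from $P_0$, glue a copy of $P_x$ by its top arc to every free arc labelled $x$, and repeat indefinitely. This gives a surface $S(\cP)$.

A \emph{cone} is the part of $S(\cP)$ lying beyond one of the arcs. Two cones with the same label are canonically identified. An \emph{admissible subsurface} is a connected union of $P_0$ and finitely many tiles. Its free arcs are its \emph{frontier arcs}, and the cones beyond them are its \emph{frontier cones}.

\medskip\noindent
A \emph{diagram} is a triple $(\Sigma,f,\Sigma')$, where $\Sigma,\Sigma'$ are admissible and $f$ is an isotopy class of orientation-preserving homeomorphisms $\Sigma\to\Sigma'$ that respect the punctures and the labelled frontier arcs. It is \emph{expanded} by attaching a tile to a frontier arc and to its image, and extending $f$ canonically. Diagrams modulo expansion form a group $G(\cP)$ under composition. We view its elements as mapping classes of $S(\cP)$, by extending $f$ canonically over the frontier cones.

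The diagrams $(\Sigma,f,\Sigma)$ that fix every frontier arc form a normal subgroup $B(\cP)$. It is an increasing union of braid groups, hence torsion-free. We set $\bar G(\cP)=G(\cP)/B(\cP)$ and write $\bar g$ for the image of $g$. We drop $\cP$ from the notation when it is clear.

\medskip\noindent
Let $A$ be a planar tree, and choose a root. Take as letters the isomorphism types of the infinite planar rooted subtrees of descendants. Take as tiles the polygons of their roots, each merged with the finite branches attached to it, and define $P_0$ in the same way. Then $G(\cP)=\mo(A)$ and $B(\cP)\cong B_\infty$. This is the description of $\mo(A)$ as a Chambord group from \cite[Section~3]{GLU2}, with all finite branches expanded.

For $\brT_{n,m}$, the relation is $a=a^n$, the baseword is $a^m$, and both weights are $1$. With
$$d=n-1\qquad\text{and}\qquad\kappa=m-n+1,$$
an admissible subsurface with $p$ punctures has $dp+\kappa$ frontier arcs.

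\subsection{The group at infinity}

An element of $G$ sends all but finitely many cones to cones, and it lies in $B$ exactly when it fixes all but finitely many cones. Say that $g\in\bar G$ is \emph{rigid on} a cone $C$ if, on all but finitely many subcones of $C$, it agrees with the canonical identification of $C$ with some cone. That cone is unique, because a canonical identification that fixes a subcone is the identity. We denote it by $gC$.

\medskip\noindent
A \emph{virtual cone} is a class of pairs $(g,C)$ with $g\in\bar G$, where $(g,C)\sim(g',C')$ if $g'^{-1}g$ is rigid on $C$ and sends it to $C'$. The group $\bar G$ acts on virtual cones by left multiplication. The cones embed as the set $\sC$ of classes $[1,C]$, and $\ell(g)=|g\sC\,\triangle\,\sC|$ is finite. This is the usual commensurated set of a Thompson-like group; see \cite{Hug}.

The cones on which $g$ is not rigid are those beginning with a tile of some admissible subsurface $\Sigma_g$, which has at most $\ell(g)$ tiles. The element $g$ is determined by the bijection it induces between the frontier cones of $\Sigma_g$ and those of $\Sigma_{g^{-1}}$. So $\ell$ is a proper function on $\bar G$.

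\begin{lemma}\label{lem:Finite}
Let $\Phi\leq\bar G$ be finite. There are arbitrarily large admissible subsurfaces whose frontier cones are permuted freely by $\Phi$, by cyclic shifts. In particular, $\Phi$ is cyclic and no non-trivial element of $\Phi$ fixes a virtual cone.
\end{lemma}

\begin{proof}
The cones on which all the elements of $\Phi$ are rigid form a cofinite $\Phi$-invariant set, closed under taking subcones. Its maximal elements are the frontier cones of an admissible subsurface. The group $\Phi$ permutes them faithfully and preserves their cyclic order. Expanding all the frontier arcs at once gives larger subsurfaces with the same property.

If an element of finite order fixes a virtual cone, then one of its conjugates fixes a cone. This conjugate fixes a frontier cone of every large admissible subsurface, so it is trivial.
\end{proof}

\noindent
Set $\tau(h)=\lim_{j\to\infty}\ell(h^j)/j$. Then $\tau(h^j)=|j|\tau(h)$, and $\tau$ is subadditive on commuting pairs. The next argument is standard for commensurated sets; see \cite{Cor}.

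\begin{lemma}\label{lem:Tau}
For every $h\in\bar G$, the number $\tau(h)$ is an integer, and it vanishes if and only if $h$ has finite order. If $h$ has infinite order, then:
\begin{itemize}
\item[(i)] the order of any finite-order element commuting with $h$ divides $\tau(h)$;
\item[(ii)] a subgroup that centralises $h$ and has no non-trivial finite quotient fixes a virtual cone.
\end{itemize}
\end{lemma}

\begin{proof}
All but finitely many $\langle h\rangle$-orbits of virtual cones are contained in $\sC$ or disjoint from it. An infinite orbit, identified with $\Z$, meets $\sC$ in a set that is finite, cofinite, or a half-line up to a finite set. Let $\mathcal O$ be the finite set of orbits of the third kind. Then $\ell(h^j)=|\mathcal O|j+O(1)$ for $j\geq0$. Since $\ell$ is proper, the first assertion follows.

The centraliser of $h$ commensurates $\sC$, so it permutes $\mathcal O$, and the stabiliser of an orbit acts on that orbit by translations. A finite subgroup of the centraliser therefore acts freely on $\mathcal O$, by Lemma~\ref{lem:Finite}. This gives (i). A subgroup as in (ii) acts trivially on $\mathcal O$ and has no non-zero morphism to $\Z$, so it fixes each orbit pointwise.
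\end{proof}

\begin{lemma}\label{lem:Indicable}
A non-trivial finitely generated subgroup $H\leq\bar G$ that fixes a virtual cone surjects onto $\Z$.
\end{lemma}

\begin{proof}
After conjugating, $H$ fixes a cone. It then preserves the linear order on the ends of $S$ outside this cone. The ends at which a given element has a non-trivial germ form a clopen set, so there is a first end $\xi$ at which some generator has a non-trivial germ. All the generators fix the ends before $\xi$, hence they fix $\xi$. Each element of $H$ sends the small cones containing $\xi$ to cones containing $\xi$, and shifts their depth by a constant. This constant defines a morphism $H\to\Z$, which vanishes only on elements with trivial germ at $\xi$.
\end{proof}

\subsection{Hulls and rotations}

A \emph{disc of $S$} is a closed disc in the interior of $S$ containing at least two punctures, considered up to isotopy. A \emph{multidisc} $W$ is a finite, possibly empty, disjoint union of such discs. We write $B(W)\leq B$ for the subgroup of braids supported in $W$, and $T_D$ for the Dehn twist along the boundary of a disc $D$. We use freely the basic facts on twists and the change of coordinates principle \cite{FM}.

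The subgroups $B(W)$ are the parabolic subgroups of the braid groups, and an intersection of parabolic subgroups is parabolic \cite{CGGW}. So, for every finitely generated $H\leq B$, there is a smallest multidisc $\hull(H)$ that supports $H$. It satisfies $\hull(gHg^{-1})=g\,\hull(H)$.

\begin{lemma}\label{lem:Rotation}
Let $g\in G$ be such that $\bar g$ has finite order $N$. Let $W$ be a multidisc preserved by $g$, and assume that a positive power of $g$ lies in $B(W)$. Call \emph{sites} the components of $W$ and the punctures outside $W$. Then $g$ permutes the sites in cycles of length $N$, apart from at most one fixed site. If $N=1$, then $g\in B(W)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Finite}, we can write $g=(\Sigma,f,\Sigma)$ with $\Sigma$ arbitrarily large. Collapse each component of $W$ to a puncture. Then $f$ induces a finite-order mapping class $f_0$ of a punctured disc with marked boundary arcs. We may assume that there are at least two sites, since otherwise both assertions are clear.

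By Nielsen realisation for cyclic groups, $f_0$ is conjugate to a rotation composed with a fractional twist along the boundary. The boundary twist has infinite order, so this fractional twist is trivial. Thus $f_0$ is a rotation. Its order, read on the frontier arcs, is $N$. If $N=1$, then $f_0$ is trivial, which means that $g\in B(W)$.
\end{proof}

\begin{cor}\label{cor:Count}
Let $g,W,N$ be as in Lemma~\ref{lem:Rotation}, with $G=\brT_{n,m}$. If $W$ is a disc with $p$ punctures, then $N$ divides $dp+\kappa$. If $W$ is empty, then $N$ divides $\kappa$ or $m$.
\end{cor}

\begin{proof}
Let $p'$ be the number of punctures of a large invariant admissible subsurface. By Lemma~\ref{lem:Finite}, $N$ divides $dp'+\kappa$. By Lemma~\ref{lem:Rotation}, $p'$ is congruent modulo $N$ to $p$ in the first case, and to $0$ or $1$ in the second.
\end{proof}

\section{Constructing embeddings}\label{sec:Construct}

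\subsection{Substitutions}

A \emph{forest} from a word $v$ to a word $v'$ is a finite family of tiles, attached successively below a row of arcs spelling $v$, such that the arcs left free spell $v'$. Its \emph{weight} is its number of punctures.

\begin{prop}\label{prop:Substitution}
Let $\cP,\cP'$ be weighted presentations and let $e\geq0$ be an integer. Let $\theta$ assign a non-empty word of $\cP'$ to each letter of $\cP$, and extend it to words by concatenation. Assume that:
\begin{itemize}
\item for every relation $x=y_1\cdots y_k$ of $\cP$, there is a non-empty forest $F_x$ of $\cP'$ from $\theta(x)$ to $\theta(y_1\cdots y_k)$, of weight $w(x)+(k-1)e$;
\item there is an admissible subsurface $\Sigma_0\subset S(\cP')$ with $w_0+|u|e$ punctures whose frontier spells $\theta(u)$ cyclically.
\end{itemize}
Then $G(\cP)$ embeds into $G(\cP')$.
\end{prop}

\begin{proof}
Let the \emph{collar} $K_x$ be a disc with $e$ punctures, a top arc, and bottom arcs spelling $\theta(x)$. For an admissible $\Sigma\subset S(\cP)$, let $\Sigma^*$ be obtained by gluing a copy of $K_x$ to each frontier arc labelled $x$. A diagram $(\Sigma,f,\Sigma')$ extends canonically over the collars to a map $f^*:\Sigma^*\to\Sigma'^*$.

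By assumption, the discs $P_x\cup K_{y_1}\cup\dots\cup K_{y_k}$ and $K_x\cup F_x$ have the same number of punctures and the same bottom word. Fix once and for all a homeomorphism $h_x$ between them that respects the top arc and the ordered bottom arcs. Similarly, fix a homeomorphism $P_0^*\to\Sigma_0$ that respects the labelled arcs.

We now define, for every admissible $\Sigma$, an admissible subsurface $\Sigma^\theta\subset S(\cP')$ and a homeomorphism $h_\Sigma:\Sigma^*\to\Sigma^\theta$. Start with $P_0^\theta=\Sigma_0$. When a tile $P_x$ is attached to $\Sigma$, the map $h_x$ identifies $(\Sigma\cup P_x)^*$ with $\Sigma^*\cup F_x$, and $h_\Sigma$ identifies the latter with $(\Sigma\cup P_x)^\theta:=\Sigma^\theta\cup F_x$. Identifications made at different frontier arcs have disjoint supports, so the order in which tiles are attached does not matter.

Consider the map
$$(\Sigma,f,\Sigma')\longmapsto(\Sigma^\theta,\ h_{\Sigma'}f^*h_\Sigma^{-1},\ \Sigma'^\theta).$$
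It respects composition. Expanding the left-hand side at an arc labelled $x$ expands the right-hand side by $F_x$, because the same $h_x$ is used in the source and in the target. So we obtain a morphism $G(\cP)\to G(\cP')$.

Each cone $C$ of $S(\cP)$ determines a finite family $\theta(C)$ of cones of $S(\cP')$, namely those below its collar. Disjoint cones give disjoint families. Distinct nested cones give distinct families, because the forests $F_x$ are non-empty. If $(\Sigma,f,\Sigma')$ has trivial image, then $\theta(fC)=\theta(C)$, hence $fC=C$, for every frontier cone $C$ of $\Sigma$. So $f$ is a braid of $\Sigma$. It becomes trivial after adding the vertical strands of the collars, hence it is trivial.
\end{proof}

\subsection{A few applications}

Let $U$ be the planar tree given by the relations
$$a=aba,\qquad b=b,$$
and the baseword $ab$, all weights being $1$. It is a binary tree with an infinite ray growing in each gap between two branches. The idea of such rays comes from \cite{GS}. Note, however, that $\mo(U)$ surjects onto $T$ and shifts punctures from one ray to another, so it should not be confused with the extension of $[F,F]$ built there.

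\begin{cor}\label{cor:Universal}
For every weighted presentation $\cP$, the group $G(\cP)$ embeds into $\mo(U)$.
\end{cor}

\begin{proof}
Take $e=1$ and $\theta(x)=ab$ for every $x$. Let $F_x$ consist of $k-1$ tiles $P_a$ and $w(x)$ tiles $P_b$. It goes from $ab$ to $(ab)^k$ and has weight $w(x)+k-1\geq1$. Let $\Sigma_0$ consist of the centre, $|u|-1$ tiles $P_a$ and $w_0$ tiles $P_b$.
\end{proof}

\begin{cor}\label{cor:T}
Thompson's group $T$ embeds into $\brT_{n,n-1}$ for every $n\geq2$.
\end{cor}

\begin{proof}
We have $T=G(\cP)$ for the relation $x=xx$ and the baseword $x$, both of weight $0$. Take $e=1$ and $\theta(x)=a^{n-1}$. Let $F_x$ be a single tile, and let $\Sigma_0$ be the centre.
\end{proof}

\begin{cor}\label{cor:CoHopf}
The group $\brT_{n,m}$ is not co-Hopfian.
\end{cor}

\begin{proof}
Take $e=1$ and $\theta(a)=a^n$. Let $F_a$ consist of $n$ tiles, all attached below the first of the $n$ arcs. It goes from $a^n$ to $a^{n^2}$. Let $\Sigma_0$ be any admissible subsurface with $1+m$ punctures; it has $nm$ frontier arcs. Proposition~\ref{prop:Substitution} gives an injective endomorphism.

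Let $C_0$ be a frontier cone of the centre, and let $C$ be the last cone of $\theta(C_0)$. Since $F_a$ leaves its last arc free, $C$ is a frontier cone of every $\Sigma^\theta$. So every element of the image restricts to a canonical identification on $C$. A half-twist supported in $C$ does not.
\end{proof}

\subsection{Cabling}

Let $\cP^c$ be the presentation with relation $a=a^n$ and baseword $a^m$, both of weight $c$. Thus $G(\cP^1)=\brT_{n,m}$.

\begin{prop}\label{prop:Cable}
If $c\geq1$ and $c\equiv0$ or $1\pmod m$, then $\brT_{n,m}$ embeds into $G(\cP^c)$.
\end{prop}

\begin{proof}
In $S(\cP^1)$, replace each puncture with a round hole whose boundary carries $m$ equally spaced marked points. Do this in the same way in all the tiles. Define $\tilde G$ like $\brT_{n,m}$, with homeomorphisms that preserve the set of marked points. The kernel of the surjection $\pi:\tilde G\to\brT_{n,m}$ is free abelian, generated by the twists $t_x$ of angle $2\pi/m$ around the holes $x$.

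By the assumption on $c$, we can fill each hole with a disc whose $c$ punctures are invariant under the rotation of angle $2\pi/m$. This gives a morphism $\tilde G\to G(\cP^c)$. Collapsing the discs shows that its kernel lies in $\ker\pi$. So it is enough to construct a section of $\pi$.

\medskip\noindent
Let $\gamma,\gamma'$ be simple arcs, each going from a marked point of a hole $x$ to the outer boundary of the surface. Choose an admissible $\Sigma$ that contains both, and let $p$ be its number of holes. Assign
\begin{itemize}
\item the value $1$ to each of the $m$ segments of $\partial x$ between marked points;
\item the value $d$ to each hole of $\Sigma$ other than $x$;
\item the value $-1$ to each frontier arc of $\Sigma$.
\end{itemize}
The total value is $m+d(p-1)-(dp+\kappa)=0$. Fill in the holes other than $x$, keeping track of their positions, and pass to the universal cover of the resulting annulus. Choose lifts of $\gamma,\gamma'$, and let $L,L'$ be the sets of valued objects lying to their left. These sets have finite symmetric difference. Set
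$$\langle\gamma,\gamma'\rangle=\mathrm{value}(L'\setminus L)-\mathrm{value}(L\setminus L').$$
This does not depend on the lifts, since the total value is $0$. It does not depend on $\Sigma$, since attaching a tile replaces an object of value $-1$ with objects of total value $d-n=-1$. The pairing is invariant under isotopy and under $\tilde G$, and it satisfies
$$\langle\gamma,\gamma''\rangle=\langle\gamma,\gamma'\rangle+\langle\gamma',\gamma''\rangle,\qquad\langle\gamma,t_x\gamma\rangle=\pm1.$$
Also, $t_y\gamma=\gamma$ for $y\neq x$.

For each hole $x$, choose such an arc $\gamma_x$ inside the tile or the centre containing $x$, making the same choice in all the tiles. For $g\in\tilde G$, the integer $\delta_x(g)=\langle g\gamma_x,\gamma_{gx}\rangle$ vanishes for all but finitely many $x$, and $\delta_x(gh)=\delta_x(h)+\delta_{hx}(g)$. So the elements for which all the $\delta_x$ vanish form a subgroup. Multiplying $g$ on the right by $t_x$ changes $\delta_x(g)$ by $\pm1$ and leaves the other $\delta_y(g)$ unchanged. Hence this subgroup meets every coset of $\ker\pi$ exactly once.
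\end{proof}

\begin{cor}\label{cor:Sufficient}
If \eqref{eq:Criterion} holds, then $\brT_{n,m}$ embeds into $\brT_{r,s}$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:Cable}, it is enough to embed $G(\cP^c)$. Apply Proposition~\ref{prop:Substitution} with $e=0$ and $\theta(a)=a^\lambda$. A forest of $c$ tiles goes from $a^\lambda$ to a word of length $\lambda+c(r-1)=\lambda n$. An admissible subsurface with $c$ punctures has $c(r-1)+(s-r+1)=\lambda m$ frontier arcs.
\end{proof}

\section{Finiteness of the universal group}\label{sec:Finiteness}

Together with Corollary~\ref{cor:Universal}, the following statement proves Theorem~\ref{thm:Universal}.

\begin{prop}\label{prop:Finfty}
The group $\mo(U)$ is of type $F_\infty$.
\end{prop}

\noindent
We follow Brown's method \cite{Bro}, using subsurfaces that contain entire rays. Let $R_q$ be the union of $q$ rays with a common origin. The braided Houghton group $\mathrm{br}H_q$ has finite index in $\mo(R_q)$ and is of type $F_{q-1}$ \cite{GLU1}.

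\begin{proof}
Call \emph{rays} the cones labelled $b$. The frontier of an admissible subsurface spells $(ab)^q$ for some $q\geq1$. Adding its $q$ frontier rays gives a \emph{saturated subsurface} $Z$ of \emph{height} $q$. It has $q$ boundary lines, each containing one frontier arc labelled $a$. An \emph{isomorphism} between saturated subsurfaces is an orientation-preserving mapping class that respects the frontier arcs and is a canonical identification far out on each ray. It extends canonically to an element of $\mo(U)$. Saturated subsurfaces of the same height are isomorphic, and the automorphism group of $Z$ is isomorphic to $\mo(R_q)$.

Let $\mathcal V$ be the set of classes $[Z,g]$ with $g\in\mo(U)$, where $[Z,g]=[Z',g']$ if $g'^{-1}g$ extends an isomorphism $Z\to Z'$. Order $\mathcal V$ by declaring $[Z,g]\leq[Z',g]$ whenever $Z\subset Z'$. For any representative $(Z,g)$, the elements above $[Z,g]$ are exactly the $[Z',g]$ with $Z'\supset Z$, and these are pairwise distinct. Since $[Z,g]=[gZ,1]$ when $Z$ is large, $\mathcal V$ is directed. The group $\mo(U)$ acts on $\mathcal V$, transitively on the elements of each height.

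Fix $j\geq1$ and set $N=j+2$. The order complex of the elements of height at least $N$ is contractible. The action on the subcomplex $\mathcal V_{[N,M]}$ of heights between $N$ and $M$ is cocompact. The stabiliser of a simplex has finite index in that of its least vertex, so it is of type $F_j$. By \cite{Bro}, it suffices to show that $\mathcal V_{[N,M]}$ is $(j-1)$-connected for $M$ large. This follows from the next claim, since the whole complex is built from $\mathcal V_{[N,M]}$ by coning off descending links.

\begin{claim}
If $v\in\mathcal V$ has sufficiently large height $q$, then the poset $L$ of the elements $v'<v$ of height at least $N$ is $(j-1)$-connected.
\end{claim}

\noindent
We may assume that $v=[Z,1]$. Number the rays of $Z$ cyclically. Let $Y$ be the union of a tile $P_a$ and the ray attached to it. A \emph{cap at the $i$th ray} is an isotopy class of orientation-preserving embeddings of punctured surfaces $Y\to Z$ such that:
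\begin{itemize}
\item far out, the ray of $Y$ is identified canonically with a tail of the $i$th ray;
\item the two bottom arcs labelled $a$ go to the frontier arcs on either side of this ray;
\item the top arc goes to a properly embedded arc, and the rest of $\partial Y$ goes to $\partial Z$.
\end{itemize}
Removing $k$ disjoint caps from $Z$ leaves a surface isomorphic to a saturated subsurface of height $q-k$. With the given parametrisations of the caps, this defines an element of $\mathcal V$ below $v$. It depends only on the caps, because disjoint representatives of a family of arcs are unique up to isotopy. For $k=1$, we obtain a bijection between the caps and the elements of height $q-1$ below $v$.

Suppose that $k$ such elements have a common lower bound $[Z_0,g]$. Write $v=[Z_1,g]$ with $Z_1\supset Z_0$. The corresponding caps are then the images under $g$ of $k$ distinct extremal copies of $Y$ in $Z_1\setminus Z_0$. So they are disjoint, and removing them all gives an element above $[Z_0,g]$. Thus a family of caps has a common lower bound if and only if it is disjoint, and in that case it has a greatest one.

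Let $\Lambda$ be the flag complex whose simplices are the families of disjoint caps. By the nerve theorem \cite{Bjo}, $L$ is homotopy equivalent to the $(q-N-1)$-skeleton of $\Lambda$. So it suffices to show that $\Lambda$ is $(j-1)$-connected when $q\geq4j+2$.

Let $K\subset\Lambda$ be a finite subcomplex of dimension at most $j-1$. The top arcs of its vertices lie in a compact subset of $Z$. For each even $i$ with $2\leq i\leq q$, choose a cap $c_i$ made of a very far tail of the $i$th ray, together with thin strips along the two adjacent boundary lines that reach the frontier arcs. The $c_i$ are pairwise disjoint. A vertex of $K$ at the $l$th ray is disjoint from $c_i$ unless $i\in\{l-1,l,l+1\}$ modulo $q$, so it is disjoint from all but at most two of the $c_i$.

Hence, for every simplex $\alpha$ of $K$, the set $\sigma(\alpha)$ of those $c_i$ that are disjoint from all the vertices of $\alpha$ is non-empty. We conclude as in \cite[Section~4]{BF}. The subcomplexes
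$$\bigcup_{\emptyset\neq\beta\subset\alpha}\sigma(\beta)\qquad\text{and}\qquad\bigcup_{\emptyset\neq\beta\subset\alpha}\beta*\sigma(\beta)$$
are cones, with any vertex of $\sigma(\alpha)$ as apex. By the carrier lemma \cite{Bjo}, the inclusion of $K$ into $\Lambda$ is homotopic to a map into the simplex spanned by the $c_i$. So it is null-homotopic. This proves the claim and the proposition.
\end{proof}

\section{Abelian subgroups}\label{sec:Abelian}

We first realise the groups listed in Theorem~\ref{thm:Abelian}. By Corollary~\ref{cor:Universal}, we may use any weighted presentation.

\begin{lemma}\label{lem:Realise}
For all finite $r\geq0$ and $k\geq1$, each of the groups $\Z^\infty\oplus\Z/k\Z$, $\Q/\Z$ and $\Q\oplus\Z^r\oplus\Z/k\Z$ embeds into some $G(\cP)$. The group $\Q/\Z$ embeds into $T$.
\end{lemma}

\begin{proof}
In $\mo(R_k)$, the rotation of order $k$ commutes with the Dehn twists along an infinite family of concentric curves. This gives the first group.

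Next, consider the relation $x=xx$ of weight $0$ and the baseword $x$ of weight $p$. Let $D$ be a disc in the interior of $P_0$ that contains the $p$ punctures. Set $\Sigma_1=P_0$, and obtain $\Sigma_{j+1}$ from $\Sigma_j$ by attaching the same forest from $x$ to $x^{j+1}$ to each of its $j!$ frontier arcs. Let $\rho_j$ be the identity on $D$ and shift the frontier arcs of $\Sigma_j$ by one step, by means of a fractional twist near $\partial\Sigma_j$. There is no puncture outside $D$, so $\rho_{j+1}^{j+1}=\rho_j$. This is the construction behind the examples of \cite{BKM,BHM}.

If $p=0$, the group is $T$ and the $\rho_j$ generate $\Q/\Z$. If $p\geq2$, then $\rho_1=T_D$ has infinite order, so the $\rho_j$ generate a copy $R$ of $\Q$, which centralises $B(D)$.

Take $p=2k(r+1)$, and space the punctures evenly on $r+1$ concentric circles, with $2k$ on each. Let $T_1,\dots,T_r$ be the twists along concentric curves that separate consecutive circles. Let $\delta\in B(D)$ be the $k$th root of $T_D$ that rotates all the punctures by $2\pi/k$, and let $\rho$ be the $k$th root of $T_D$ in $R$. The twists $T_1,\dots,T_r,T_D$ are independent, so $\langle R,T_1,\dots,T_r\rangle\cong\Q\oplus\Z^r$. The element $\delta^{-1}\rho$ has order $k$ and commutes with this subgroup.
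\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Abelian}]
All the groups in the list embed into $\mo(U)$, by Lemma~\ref{lem:Realise} and Corollary~\ref{cor:Universal}. Also, $\Q/\Z$ embeds into $\brT_{n,n-1}$ by Corollary~\ref{cor:T}.

A torsion subgroup of $\mo(A)$ is locally finite \cite[Theorem~1.2]{GLU2}, and it injects into $\bar G$ because $B$ is torsion-free. By Lemma~\ref{lem:Finite} it is locally cyclic, so it is isomorphic to a subgroup of $\Q/\Z$.

\medskip\noindent
Now let $H\leq\mo(A)$ be abelian. Set $K=H\cap B$, and let $H_e$ be the subgroup of the elements $g\in H$ such that $\bar g$ has finite order. By Lemma~\ref{lem:Tau}, $\tau$ induces an integer-valued norm on $H/H_e$. An abelian group with a discrete norm is free \cite{Ste}, so $H$ is the direct sum of $H_e$ and a free abelian group.

For a finitely generated $K_0\leq K$, let $H(K_0)$ be the group of the elements of $H$ that have a positive power in $K_0$. The multidisc $W=\hull(K_0)$ is $H$-invariant, so Lemma~\ref{lem:Rotation} applies to $W$ and to every element of $H(K_0)$. We will also use that abelian subgroups of mapping class groups of finite type are finitely generated \cite{BLM}.

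\medskip\noindent
\emph{Case 1: every $H(K_0)$ has finite image in $\bar G$.} By Lemma~\ref{lem:Rotation}, $H(K_0)\cap B$ lies in $B(W)$. So every $H(K_0)$ is finitely generated. In particular, the torsion subgroup $H(1)$ is finite and cyclic. Every subgroup of finite rank of $H_e/H(1)$ lies in the image of some $H(K_0)$, so it is finitely generated. By Pontryagin's criterion \cite{Fuc}, the countable torsion-free group $H_e/H(1)$ is free. Thus $H$ is of type (i).

\medskip\noindent
\emph{Case 2: some $H(K_0)$ has infinite image in $\bar G$.} This image is locally cyclic, so it contains elements of arbitrarily large finite order. Lemma~\ref{lem:Tau}(i) gives $H=H_e$, and Lemma~\ref{lem:Rotation} shows that $W$ is empty or a single disc.

Let $\beta\in K$. The multidisc $W'=\hull\langle K_0,\beta\rangle$ contains $W$ and is $H$-invariant. Apply Lemma~\ref{lem:Rotation} to $W$ and to an element of $H(K_0)$ whose order in $\bar G$ exceeds the number of punctures of $W'$. If $W$ is a disc, we find that $W'$ has no puncture outside $W$. If $W$ is empty, we find that $W'$ has at most one puncture. In both cases $W'=W$. Therefore $K\leq B(W)$.

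If $W$ is empty, then $H$ is a torsion group, so it is of type (ii). Otherwise, restrict $H$ to the mapping class group of the punctured disc $W$, the boundary being allowed to rotate. The image is finitely generated. Let $R_0$ be the kernel. Each element of $R_0$ has a power in $\langle T_W\rangle$. Each also fixes at least two punctures, so $R_0$ is torsion-free by Lemma~\ref{lem:Rotation} applied to the empty multidisc. Hence $R_0$ embeds into $\Q$.

Since $H/R_0$ is finitely generated, we have $H=H_1\oplus\Z^r$ with $r$ finite and $H_1/R_0$ finite. The torsion subgroup of $H_1$ is finite, hence cyclic, and a finite torsion subgroup is a direct summand \cite{Fuc}. Its complement is torsion-free of rank at most one. Thus $H$ is of type (iii).

\medskip\noindent
Finally, suppose that Case 2 occurs in $\brT_{n,m}$. Since $dp+\kappa>0$ for all $p\geq1$, Corollary~\ref{cor:Count} forces $W$ to be empty and $\kappa$ to vanish.
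\end{proof}

\section{Rigidity}\label{sec:Rigidity}

In this section, all the groups come from planar trees, so that $B\cong B_\infty$. Derived subgroups are denoted by a prime. If a disc $D$ has at least five punctures, then $B(D)'$ is finitely generated and perfect \cite{GL}. It is also the normal closure in $B(D)$ of $\sigma_1\sigma_2^{-1}$, for any half-twists $\sigma_1,\sigma_2$ along disjoint arcs of $D$. The group $B'$ is the union of these subgroups, and it acts transitively on the discs with a given number of punctures.

\subsection{Morphisms preserve braids}

\begin{lemma}\label{lem:Derived}
The group $B'$ has no non-trivial finite quotient. For every weighted presentation $\cP$, every morphism $B'\to\bar G(\cP)$ is trivial.
\end{lemma}

\begin{proof}
Let $\psi$ be a morphism defined on $B'$, and let $D$ be a disc with at least five punctures. We must show that $\psi(B(D)')$ is trivial, and by perfectness it is enough to show that it is abelian.

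Suppose that the target is finite. Choose $g_1,g_2,\ldots\in B'$ such that the discs $g_iD$ are pairwise disjoint. Two of the $g_i$ have the same image, so a conjugate of $\psi(B(D)')$ centralises itself. This proves the first assertion.

Now let the target be $\bar G(\cP)$. Suppose first that $\psi(\beta)$ has infinite order for some $\beta\in B'$. Choose discs $E_1\subsetneq E_2\subsetneq\cdots$ disjoint from $\hull\langle\beta\rangle$. The group $N=\bigcup_iB(E_i)'$ is isomorphic to $B'$ and centralises $\beta$. By Lemma~\ref{lem:Tau}(ii), $\psi(N)$ fixes a virtual cone. The group $B(D)'$ is conjugate into $N$, and it is finitely generated and perfect. So its image is trivial by Lemma~\ref{lem:Indicable}.

Suppose next that $\psi(B')$ is a torsion group. Let $\beta\in B(D)'$, and let $\beta_1$ be a conjugate of $\beta$ in $B'$ supported in a disc disjoint from $D$. The elements $\psi(\beta)$ and $\psi(\beta_1)$ commute and have the same order. Since finite subgroups are cyclic, they generate the same subgroup. As $\beta_1$ centralises $B(D)'$, the element $\psi(\beta)$ is central in $\psi(B(D)')$. So this group is abelian.
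\end{proof}

\subsection{Embeddings between braided Higman--Thompson groups}

We use two known facts. The group $\brT_{n,m}$ is finitely generated \cite{GLU1}. Its quotient by $B$ is the Higman--Thompson group $T_{n,m}$, in which every non-trivial normal subgroup has finite index \cite[Section~4]{Bro}.

\begin{proof}[Proof of Theorem~\ref{thm:Embedding}]
In view of Corollaries~\ref{cor:CoHopf} and~\ref{cor:Sufficient}, it remains to show that an embedding $\varphi:G=\brT_{n,m}\to\brT_{r,s}$ forces \eqref{eq:Criterion}. Set $\hat d=r-1$ and $\hat\kappa=s-r+1$. Let $\hat B$ be the subgroup $B_\infty$ of the target, and let $\bar\varphi$ be the composition of $\varphi$ with the quotient map by $\hat B$.

If $\kappa=0$, then $G$ contains $\Q/\Z$, so $\hat\kappa=0$ by Corollary~\ref{cor:Count}. Then \eqref{eq:Criterion} holds with $c=md$ and $\lambda=m\hat d$. From now on, assume that $\kappa\neq0$.

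By Lemma~\ref{lem:Derived}, $\bar\varphi(B')$ is trivial. So all the positive half-twists have the same image $z$ under $\bar\varphi$. For a disc $D$ with $p$ punctures, set $N_p=dp+\kappa$. Up to the action of $B$, the disc $D$ is an admissible subsurface with a neighbourhood of its boundary removed. Shifting the frontier arcs by one step gives an element $\rho_D\in G$ such that
$$\rho_D\text{ is the identity on }D,\qquad\rho_D^{N_p}=T_D,\qquad\bar\rho_D\text{ has order }N_p.$$

\begin{claim}\label{claim:Order}
The element $z$ has finite order. The order of $\bar\varphi(\rho_D)$ is a finite multiple of $N_p$.
\end{claim}

\noindent
The twist $T_D$ is a product of $p(p-1)$ half-twists, so $N_p\,\tau(\bar\varphi(\rho_D))=p(p-1)\tau(z)$. Now $\gcd(N_p,p)$ divides $\kappa$, and $\gcd(N_p,p-1)$ divides $m$. Since $\tau$ takes integer values, $N_p$ divides $\kappa m\,\tau(z)$ for every $p\geq2$. Hence $\tau(z)=0$. So $z$ and $\bar\varphi(\rho_D)$ have finite order.

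If the order of $\bar\varphi(\rho_D)$ were not a multiple of $N_p$, then $\ker\bar\varphi$ would have non-trivial image in $T_{n,m}$, hence an image of finite index. It also meets $B$ in a subgroup of finite index. So it would have finite index in $G$, and be finitely generated. Then $\varphi$ would embed it into a braid group, which is residually finite. But $\ker\bar\varphi$ contains $B'$, contradicting Lemma~\ref{lem:Derived}. This proves the claim.

\medskip\noindent
Let $k$ be the order of $z$. Let $H(D)\leq B(D)$ consist of the braids whose exponent sum is divisible by $k$. This group is finitely generated, and $\varphi(H(D))\leq\hat B$. Set
$$X(D)=\hull\big(\varphi(H(D))\big).$$
This multidisc is non-empty, it increases with $D$, and $X(gD)=\varphi(g)X(D)$ for all $g\in G$. In particular, its number of punctures $f(p)$ depends only on $p$.

\begin{claim}\label{claim:Single}
If $p$ is large, then $X(D)$ is a single disc and $N_p$ divides $\hat d f(p)+\hat\kappa$.
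\end{claim}

\noindent
Let $p\geq5$, and let $\sigma_1,\sigma_2$ be half-twists along disjoint arcs of $D$. The elements $\sigma_1^k$ and $\sigma_1\sigma_2^{-1}$ normally generate $H(D)$; here we use that $B(D)=B(D)'\langle\sigma_1\rangle$ and that $\sigma_1$ commutes with both. By minimality of the hull, $\varphi(H(D))$ restricts non-trivially to each component of $X(D)$. So each component contains a component of the hull of $\varphi(\sigma_1^k)$ or of $\varphi(\sigma_1\sigma_2^{-1})$. The conjugacy classes of these two elements do not depend on $D$. Hence the number of components of $X(D)$ is bounded independently of $p$.

The element $\varphi(\rho_D)$ preserves $X(D)$, and its power $\varphi(T_D^k)$ is supported in $X(D)$. By Claim~\ref{claim:Order}, its order modulo $\hat B$ is a multiple of $N_p$. As soon as $N_p$ exceeds the number of components, Lemma~\ref{lem:Rotation} shows that there is only one. The divisibility then follows from Corollary~\ref{cor:Count}. This proves the claim.

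\begin{claim}\label{claim:Disjoint}
If $D_1,D_2$ are disjoint, then so are $X(D_1),X(D_2)$. Moreover, $k=1$.
\end{claim}

\noindent
After enlarging $D_1$ and $D_2$, we may assume that they have the same large number $p$ of punctures. The group $\varphi(H(D_2))$ preserves the disc $X(D_1)$, so it commutes with $T_{X(D_1)}$. This twist therefore preserves $X(D_2)$, so the two discs have disjoint boundaries. Having the same number of punctures, they are disjoint or equal.

If they were equal, the same would hold for every pair of disjoint discs with $p$ punctures, by change of coordinates. Any two such discs are disjoint from a third, so $X$ would be constant on them. Then $\varphi(B')$ would lie in a braid group, contradicting Lemma~\ref{lem:Derived}. So $X(D_1)$ and $X(D_2)$ are disjoint.

Finally, let $\sigma\in B(D_1)$ be a half-twist. Then $\varphi(\sigma)$ preserves both components of $X(D_1)\cup X(D_2)$, and its $k$th power is supported in this multidisc. There are two fixed sites, so $k=1$ by Lemma~\ref{lem:Rotation}. This proves the claim.

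\begin{claim}\label{claim:Linear}
There is an integer $c\geq1$ such that $f(p)=cp$ for all $p\geq2$.
\end{claim}

\noindent
Identify the interior of the surface of $G$ with the plane punctured at the points $(i,i^2)$, $i\geq1$, which are in convex position. Let $\sigma_{ij}$ be the half-twist along the segment between the $i$th and $j$th punctures. These half-twists generate $B$. Let $D_p$ be a convex disc around the first $p$ punctures.

Fix a puncture $y$ of the target that is moved by $\varphi(B)$. Let $\Gamma_y$ be the graph on the positive integers whose edges are the pairs $ij$ such that $\varphi(\sigma_{ij})$ moves $y$. It has at least one edge. Each of $\sigma_{ij},\sigma_{jl},\sigma_{il}$ lies in the group generated by the other two, so non-adjacency in $\Gamma_y$ is an equivalence relation. In other words, $\Gamma_y$ is complete multipartite.

By Claim~\ref{claim:Disjoint}, two edges of $\Gamma_y$ never correspond to disjoint segments. A $4$-cycle on points in convex position always contains two disjoint segments, so $\Gamma_y$ has no $4$-cycle. An infinite complete multipartite graph with an edge and no $4$-cycle is a star. Thus there is an index $i(y)$ such that $\varphi(\sigma_{ij})$ moves $y$ if and only if $i(y)\in\{i,j\}$.

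Let $Y_i$ be the set of those $y$ with $i(y)=i$. For distinct $j,l\neq i$, it is the set of punctures moved by both $\varphi(\sigma_{ij})$ and $\varphi(\sigma_{il})$. So it is finite, and by change of coordinates its cardinality $c$ does not depend on $i$.

A puncture of $X(D_p)$ cannot be fixed by $\varphi(B)$, for it would then lie in $X(gD_p)$ for some $g\in B$ with $gD_p$ disjoint from $D_p$. So it lies in some $Y_i$. If $i\leq p$, then $Y_i\subset X(D_p)$, because its points are moved by $\varphi(B(D_p))$. If $i>p$, then $Y_i$ is disjoint from $X(D_p)$, by Claim~\ref{claim:Disjoint} applied to a disc that supports $\sigma_{i,i+1}$. So the punctures of $X(D_p)$ are exactly those of $Y_1\sqcup\dots\sqcup Y_p$. Since $X(D_p)$ is non-empty, $c\geq1$. This proves the claim.

\medskip\noindent
By Claims~\ref{claim:Single} and~\ref{claim:Linear}, the quotient $(\hat dcp+\hat\kappa)/(dp+\kappa)$ is a positive integer for all large $p$. It converges as $p\to\infty$, so it is eventually equal to a constant $\lambda$. Comparing coefficients gives $\lambda d=c\hat d$ and $\lambda\kappa=\hat\kappa$.

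It remains to prove the congruence. Let $g\in G$ be the rotation of order $m$ of the tree around its root. It preserves a disc $D$ with $1+m$ punctures. Then $\varphi(g)$ has order $m$, also modulo the torsion-free group $\hat B$, and it permutes the $c(1+m)$ punctures of $X(D)$. By Lemma~\ref{lem:Rotation} applied to the empty multidisc, $c(1+m)\equiv0$ or $1\pmod m$. This completes the proof of \eqref{eq:Criterion}.
\end{proof}

\subsection{Isomorphisms are geometric}

For a finitely generated $H\leq B'$, let $\mathcal N(H)$ be the family of the subgroups of $B'$ that are isomorphic to $B'$ and centralise $H$. Let $H^\natural$ be the subgroup of the elements of $B'$ that centralise every member of $\mathcal N(H)$. This definition only involves the abstract group $B'$.

\begin{lemma}\label{lem:Natural}
We have $H^\natural=B(W)\cap B'$, where $W=\hull(H)$.
\end{lemma}

\begin{proof}
Every $N\in\mathcal N(H)$ preserves $W$. The mapping class group of $W$, with the boundary allowed to move, is residually finite. By Lemma~\ref{lem:Derived}, $N$ has trivial image in it, so $N$ centralises $B(W)$. This gives one inclusion.

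Conversely, let $g\in H^\natural$, and let $V$ be a component of $\hull\langle g\rangle$. Let $E$ be a disc disjoint from $W$ with at least five punctures. Enlarging $E$ indefinitely away from $W$, we find some $N\in\mathcal N(H)$ that contains $B(E)'$. The group $N$ commutes with $g$ and has no non-trivial finite quotient, so it preserves $V$. Hence $T_V$ centralises $B(E)'$, and it preserves $E=\hull(B(E)')$. So $\partial V$ is disjoint from $\partial E$. As $E$ varies, the curves $\partial E$ fill the complement of $W$. Therefore $V\subset W$, and $g\in B(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Iso}]
Let $\varphi:\mo(A_1)\to\mo(A_2)$ be an isomorphism, and let $B_1,B_2$ be the two copies of $B_\infty$. By Lemma~\ref{lem:Derived} and perfectness, applied to $\varphi$ and to $\varphi^{-1}$, we have $\varphi(B_1')=B_2'$.

Call a disc \emph{large} if it has at least five punctures. If $D$ is large, then $B(D)'$ is invariant under the operation $\natural$, so Lemma~\ref{lem:Natural} gives $\varphi(B(D)')=B(W)\cap B_2'$ for some multidisc $W$. This group is non-trivial and perfect. If $W$ had several components, the exponent sum on one of them would map the group onto $\Z$. So $W$ is a single disc, which we denote by $D^\varphi$. It is large, since the derived subgroups of the braid groups on three and four strands are not perfect \cite{GL}.

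The map $D\mapsto D^\varphi$ is an isomorphism between the posets of large discs. It preserves the number of punctures, because the longest chain of large discs that ends at a disc with $p$ punctures has $p-4$ terms.

Every automorphism of the derived subgroup of a braid group on at least five strands extends uniquely to the braid group \cite{Ore}, and automorphisms of braid groups are induced by homeomorphisms \cite{DG}. So the restriction of $\varphi$ to $B(D)'$ is induced by a homeomorphism $h_D:D\to D^\varphi$, which is unique up to isotopy when the boundary is allowed to move. By uniqueness, $h_E$ restricts to $h_D$ whenever $D\subset E$, and $h_{gD}=\varphi(g)h_Dg^{-1}$ for all $g\in\mo(A_1)$.

Every finite family of curves lies in a large disc. So the $h_D$ define a $\varphi$-equivariant isomorphism between the curve graphs of the interiors of the two surfaces. An isomorphism between curve graphs of surfaces of infinite type is induced by a homeomorphism \cite{BDR,HMV1}; call it $h$. For every $g\in\mo(A_1)$, the mapping classes $\varphi(g)$ and $hgh^{-1}$ act in the same way on all curves. They are therefore isotopic, by the Alexander method \cite{HMV2}.
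\end{proof}

\section{Concluding remarks and open questions}\label{sec:Last}

\paragraph{Arbitrary trees.} Our criterion for embeddings covers only the braided Higman--Thompson groups. For general trees, Propositions~\ref{prop:Substitution} and~\ref{prop:Cable} suggest where embeddings should come from, but we have no converse. Likewise, Theorem~\ref{thm:Iso} turns the isomorphism problem into a conjugacy problem in a big mapping class group, and it does not give a combinatorial test.

\begin{question}
Given finite presentations of planar trees $A_1,A_2$ such that $\mo(A_1)$ and $\mo(A_2)$ are finitely generated, can one decide whether the two groups are isomorphic, or whether the first embeds into the second?
\end{question}

\paragraph{Co-Hopfian groups.} The proof of Corollary~\ref{cor:CoHopf} relies on the self-similarity of the tree, so the following question remains.

\begin{question}
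Is there a planar tree $A$ such that $\mo(A)$ is co-Hopfian?
\end{question}

\paragraph{Distortion.} Braid subgroups and polycyclic subgroups are undistorted \cite{GLU2}. We do not know whether the same holds for the subgroups given by Theorem~\ref{thm:Universal}.

\begin{question}
If $\mo(A)$ is finitely generated, is the embedding into $\mo(U)$ from Corollary~\ref{cor:Universal} quasi-isometric?
\end{question}

\addcontentsline{toc}{section}{References}
{\footnotesize
\begin{thebibliography}{CGGW19}

\bibitem[BDR20]{BDR} J.~Bavard, S.~Dowdall, and K.~Rafi. Isomorphisms between big mapping class groups. \emph{Int. Math. Res. Not.}, (10):3084--3099, 2020.

\bibitem[BF19]{BF} J.~Belk and B.~Forrest. Rearrangement groups of fractals. \emph{Trans. Amer. Math. Soc.}, 372(7):4509--4552, 2019.

\bibitem[BHM22]{BHM} J.~Belk, J.~Hyde, and F.~Matucci. Embedding $\Q$ into a finitely presented group. \emph{Bull. Amer. Math. Soc.}, 59(4):561--567, 2022.

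\bibitem[Bj\"o95]{Bjo} A.~Bj\"orner. Topological methods. In \emph{Handbook of combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem[BKM11]{BKM} C.~Bleak, M.~Kassabov, and F.~Matucci. Structure theorems for groups of homeomorphisms of the circle. \emph{Internat. J. Algebra Comput.}, 21(6):1007--1036, 2011.

\bibitem[BLM83]{BLM} J.~Birman, A.~Lubotzky, and J.~McCarthy. Abelian and solvable subgroups of the mapping class groups. \emph{Duke Math. J.}, 50(4):1107--1120, 1983.

\bibitem[Bro87]{Bro} K.~Brown. Finiteness properties of groups. \emph{J. Pure Appl. Algebra}, 44:45--75, 1987.

\bibitem[CGGW19]{CGGW} M.~Cumplido, V.~Gebhardt, J.~Gonz\'alez-Meneses, and B.~Wiest. On parabolic subgroups of Artin--Tits groups of spherical type. \emph{Adv. Math.}, 352:572--610, 2019.

\bibitem[CKM19]{CKM} L.~Chen, K.~Kordek, and D.~Margalit. Homomorphisms between braid groups. arXiv:1910.00712, 2019.

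\bibitem[Cor13]{Cor} Y.~Cornulier. Group actions with commensurated subsets, wallings and cubings. arXiv:1302.5982, 2013.

\bibitem[Deg00]{Deg} F.~Degenhardt. \emph{Endlichkeitseigenschaften gewisser Gruppen von Z\"opfen unendlicher Ordnung}. PhD thesis, Frankfurt, 2000.

\bibitem[DG81]{DG} J.~Dyer and E.~Grossman. The automorphism groups of the braid groups. \emph{Amer. J. Math.}, 103(6):1151--1169, 1981.

\bibitem[FK08]{FK} L.~Funar and C.~Kapoudjian. The braided Ptolemy--Thompson group is finitely presented. \emph{Geom. Topol.}, 12(1):475--530, 2008.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[Fuc15]{Fuc} L.~Fuchs. \emph{Abelian groups}. Springer, 2015.

\bibitem[GL69]{GL} E.~Gorin and V.~Lin. Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids. \emph{Math. USSR-Sb.}, 7:569--596, 1969.

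\bibitem[GLU-I]{GLU1} A.~Genevois, A.~Lonjou, and C.~Urech. Asymptotically rigid mapping class groups I: Finiteness properties of braided Thompson's and Houghton's groups. \emph{Geom. Topol.}, 26(3):1385--1434, 2022.

\bibitem[GLU-II]{GLU2} A.~Genevois, A.~Lonjou, and C.~Urech. Asymptotically rigid mapping class groups II: Strand diagrams and nonpositive curvature. arXiv:2110.06721, 2021.

\bibitem[GLU-III]{GLU3} A.~Genevois, A.~Lonjou, and C.~Urech. Asymptotically rigid mapping class groups III: Presentations and isomorphisms. arXiv:2510.11336, 2025.

\bibitem[GS91]{GS} P.~Greenberg and V.~Sergiescu. An acyclic extension of the braid group. \emph{Comment. Math. Helv.}, 66(1):109--138, 1991.

\bibitem[HMV18]{HMV1} J.~Hern\'andez Hern\'andez, I.~Morales, and F.~Valdez. Isomorphisms between curve graphs of infinite-type surfaces are geometric. \emph{Rocky Mountain J. Math.}, 48(6):1887--1904, 2018.

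\bibitem[HMV19]{HMV2} J.~Hern\'andez Hern\'andez, I.~Morales, and F.~Valdez. The Alexander method for infinite-type surfaces. \emph{Michigan Math. J.}, 68(4):743--753, 2019.

\bibitem[Hug09]{Hug} B.~Hughes. Local similarities and the Haagerup property. With an appendix by D.~Farley. \emph{Groups Geom. Dyn.}, 3(2):299--315, 2009.

\bibitem[Iva97]{Iva} N.~Ivanov. Automorphisms of complexes of curves and of Teichm\"uller spaces. \emph{Int. Math. Res. Not.}, (14):651--666, 1997.

\bibitem[Ore17]{Ore} S.~Orevkov. Automorphism group of the commutator subgroup of the braid group. \emph{Ann. Fac. Sci. Toulouse Math.}, 26(5):1137--1161, 2017.

\bibitem[Ste85]{Ste} J.~Stepr\=ans. A characterization of free abelian groups. \emph{Proc. Amer. Math. Soc.}, 93(2):347--349, 1985.

\end{thebibliography}}

\end{document}
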